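\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,cite}
\numberwithin{equation}{section}
\newcommand{\as}{\alpha_s}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\MSb}{\overline{\rm MS}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Charm Mass Corrections to Polarised\\[0.2cm]
Deep-Inelastic Scattering at $\cO(\as^3)$}\\[0.8cm]
{\bf\large Abstract}
\end{center}

General-mass predictions for the polarised charm structure function $g_1^c$
contain power corrections in the charm mass $m$ up to $\cO(\as^2)$. At
$\cO(\as^3)$ only the limit $Q^2\gg m^2$ has been computed. We derive the
leading high-energy behaviour of the missing corrections, with exact dependence
on $Q^2/m^2$. At every order it is a combination of two elementary functions,
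whose coefficients we determine up to $\cO(\as^3)$ in the $\MSb$ scheme for the
gluon and quark channels. Together with the known asymptotic result, this fixes
the three highest small-$x$ logarithms of the massive three-loop coefficient
functions. We also show that the enhanced threshold terms equal the unpolarised
ones. These results yield an approximate $\cO(\as^3)$ extension of the FONLL
scheme for $g_1^c$.

\tableofcontents

\section{Introduction}

The Electron-Ion Collider~\cite{EIC} will measure polarised deep-inelastic
scattering (DIS) at small $x$ and at virtualities $Q^2$ comparable to the
squared charm mass. Hekhorn {\it et al.}~\cite{FONLLpol} showed that mass
effects in this region exceed the projected uncertainties. To include them,
they extended the FONLL scheme~\cite{FONLL} to polarised structure functions at
$\cO(\as^2)$, using the massive calculation of~\cite{HS}. They also found that
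the $\cO(\as^2)$ correction can change the sign of $g_1^c$ and its size by an
order of magnitude. Information on the next order is therefore needed.

Several ingredients have been added since. The scheme has entered a global fit
of polarised parton distribution functions (PDFs)~\cite{NNPDFpol2}, and
heavy-quark-initiated contributions have been computed at
$\cO(\as)$~\cite{ACOTpol}. At $\cO(\as^3)$, the massless coefficient
functions~\cite{massless3} have been joined by the complete matching conditions
and the massive coefficient functions for $Q^2\gg m^2$~\cite{asy3,VFNS3}. These
three-loop results neglect all powers of $m^2/Q^2$, which are the terms that a
general-mass scheme has to restore.

In unpolarised DIS this gap is bridged by combining the large-$Q^2$, threshold
and high-energy limits of the massive coefficient functions~\cite{KLMV,BBL}.
The last of these follows from $k_T$ factorisation~\cite{CCH}. That result does
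not apply to $g_1$, whose high-energy behaviour is suppressed by one power of
$x$ and contains two logarithms per loop~\cite{BER}. To our knowledge, the
corresponding limit of the massive polarised coefficient functions has not been
derived.

The aim of this paper is to supply it. The main result is
Eqs.~(\ref{eq:res2})--(\ref{eq:uw}), which give the leading small-$x$ logarithm
of the mass correction at $\cO(\as^2)$ and $\cO(\as^3)$ for any $Q^2/m^2$. The
derivation is an analysis of momentum regions in the double-logarithmic
approximation. We test it against exact two-loop and three-loop results. We
then obtain the threshold limit and build an $\cO(\as^3)$ coefficient function
that satisfies all of these constraints. The complete three-loop massive
coefficient functions are not computed here.

We rely on the infrared evolution equations of Kirschner and Lipatov~\cite{KL},
as applied to $g_1$ by Bartels, Ermolaev and Ryskin~\cite{BER}. The closest
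earlier work on the mass dependence is the dipole formula for $g_1$
of~\cite{CKTT}, where massive photon wave functions multiply two polarised
dipole amplitudes. The two structures found below correspond to those
amplitudes. What is new is their evaluation as mass corrections to
collinearly factorised coefficient functions.

The paper is organised as follows. In Sect.~\ref{sec:he} we derive and validate
the high-energy limit. In Sect.~\ref{sec:fonll} we discuss the remaining
constraints and assemble the matched result. Section~\ref{sec:summary} contains
a summary. Appendix~\ref{app:int} evaluates the mass integrals, and
Appendix~\ref{app:rg} presents a renormalisation-group check at three loops.

\section{Polarised charm production at high energy}
\label{sec:he}

In this section we first define the mass correction that enters FONLL. We then
factorise its leading high-energy behaviour, compute each factor, and compare
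the outcome with known results.

\subsection{Coefficient functions and mass corrections}

We consider photon exchange with $n_f=3$ light flavours, pole mass $m$ and no
intrinsic charm. We set $T_F=1/2$, $C_A=N_c$, and
\begin{equation}
a=\frac{\as}{2\pi},\qquad \xi=\frac{Q^2}{m^2},\qquad \ell=\ln\xi .
\end{equation}
In the massive scheme the charm structure function reads
\begin{equation}
g_1^{c}=\frac{e_c^2}{2}\left[H_g\otimes\Delta g+H_q\otimes\Delta\Sigma\right],
\qquad H_j=\sum_{n\ge1}a^nH_j^{(n)}(z,\xi).
\end{equation}
Here $H_j$ collects the forward diagrams in which both photons attach to the
same charm line. We do not consider photons coupled to light quarks, nor the
separately gauge-invariant three-loop terms with the photons on different quark
lines. The renormalisation and factorisation scales are $\mu=m$ unless stated
otherwise. At lowest order $H_q^{(1)}=0$ and
\begin{equation}
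H_g^{(1)}=(2z-1)L_\beta+(3-4z)\beta,\qquad
L_\beta=\ln\frac{1+\beta}{1-\beta},\qquad
1-\beta^2=\rho=\frac{4z}{\xi(1-z)},
\label{eq:born}
\end{equation}
with support on $\rho<1$.

Let $H_j^{[0]}$ be the limit of $H_j$ for $\xi\to\infty$ with powers of $\ell$
retained. Before any threshold damping is applied, the FONLL
prescription~\cite{FONLL,FONLLpol} is
\begin{equation}
g_1^{c,\rm FONLL}=g_1^{c,[4]}+\frac{e_c^2}{2}
\left[\delta H_g\otimes\Delta g+\delta H_q\otimes\Delta\Sigma\right],
\qquad \delta H_j=H_j-H_j^{[0]},
\label{eq:fonll}
\end{equation}
where $g_1^{c,[4]}$ is the massless four-flavour result. The function
$H_j^{[0](3)}$ is given in~\cite{asy3}, so the unknown at $\cO(\as^3)$ is
$\delta H_j^{(3)}$. We define Mellin moments by
$\int_0^1dz\,z^{\omega-1}$, so that $\omega^{-k-1}$ corresponds to
$\ln^k(1/z)/k!$.

\subsection{Separation of scales}
\label{sec:sep}

Let $\nu=2p\cdot q$, with $p$ the parton momentum, and $\eta=\nu/m^2=\xi/z$.
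Half the difference of the partonic cross sections for equal and opposite
helicities is
\begin{equation}
\Delta\sigma_j=\frac{4\pi^2\alpha_{\rm em}e_c^2}{\nu}\,H_j .
\label{eq:norm}
\end{equation}
Because the quark is massive, $H_j$ has a finite photoproduction limit
$H_j^\gamma(\eta)$ as $Q^2\to0$ at fixed $\nu$. We write
\begin{equation}
H_j(z,\xi)=H_j^\gamma(\eta)+D_j(\eta,\xi),
\label{eq:split}
\end{equation}
and study $D_j$ for $\eta\to\infty$ at fixed $\xi$. Its moments are taken with
$\int d\eta\,\eta^{-\omega-1}$.

At order $a^n$ the forward amplitude has $n$ loops. Each gives at most
$\omega^{-2}$, with one pole from a longitudinal and one from a transverse
integration. In light-front perturbation theory, and up to terms of order
$Q^2/\nu$, the virtuality enters through the denominators $\mathcal M^2+Q^2$,
where $\mathcal M$ is the invariant mass of a state into which the photon
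fluctuates. Configurations in which all such states have
$\mathcal M^2\gg m^2,Q^2$ cancel in $D_j$. At least one state must therefore
have $\mathcal M\sim m$.

If this state is the $c\bar c$ pair, neither its momentum fraction nor its
transverse momentum runs over a logarithmic range, and the charm loop gives no
pole in $\omega$. A further energetic parton in the same state removes the
double logarithm of another loop. A soft gluon in that state has $k_T\ll m$ and
decouples from the colourless pair. It follows that
\begin{equation}
D_j^{(n)}=\cO(\omega^{2-2n}),
\label{eq:count}
\end{equation}
two powers below $H_j^{(n)}$ itself. To reach this bound each of the other
$n-1$ loops must have $k_T\ll m$ or $k_T\gg m$, since a loop with $k_T\sim m$
gives at most $\omega^{-1}$.

To separate these two ranges, we impose a cutoff $k_T>\lambda$. We use two
results of~\cite{KL,BER}, both valid at double-logarithmic accuracy.
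\begin{itemize}
\item[(i)] For a colourless probe and $\lambda$ below its scales, the cutoff
dependence comes from the softest pair of $t$-channel partons. It is governed
by a matrix $\gamma$ through
$-\partial D_j/\partial\ln\lambda^2=\sum_iD_i\gamma_{ij}$.
\item[(ii)] The matrix $\gamma$ is the partial wave of the forward
helicity-difference amplitude of two partons, with the same cutoff. By the
optical theorem, $\omega\gamma_{ij}$ is the Mellin transform in
$\hat s/\lambda^2$ of $\hat s\,\Delta\hat\sigma_{ij}$, up to a constant that
depends only on $i$.
\end{itemize}
Non-ladder gluons are included in $\gamma$. For $N$ massless flavours its
expansion, Eqs.~(12)--(14) of~\cite{BV}, is
\begin{equation}
\gamma=\frac{aM}{\omega}+\frac{a^2K}{\omega^3}+\frac{a^3X}{\omega^5}+\dots,
\label{eq:gamma}
\end{equation}
where, in the basis $(\Delta\Sigma,\Delta g)$,
\begin{equation}
M=\begin{pmatrix}C_F&-N\\2C_F&4C_A\end{pmatrix},\qquad
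K=\begin{pmatrix}C_F(2C_A-3C_F-2N)&-N(2C_A+C_F)\\
2C_F(2C_A+C_F)&8C_A^2-2NC_F\end{pmatrix}.
\label{eq:MK}
\end{equation}
The entries of $X$ that we need are its pure-singlet and off-diagonal ones,
\begin{equation}
\begin{gathered}
X_{\rm ps}=-NC_F(6C_A+8C_F),\qquad X_{qg}=-N\chi_N,\qquad X_{gq}=2C_F\chi_N,\\
\chi_N=15C_A^2+6C_AC_F-2C_F^2-4NC_F .
\end{gathered}
\label{eq:X}
\end{equation}

Now take $\lambda$ just below $m$. Loops with $k_T\ll m$ are absent, and two
contributions remain. In the first there is no loop besides the charm loop.
This is the Born term, which we write as $aF_<(\xi)\,\delta_{jg}$. In the
second all other loops have $k_T\gg m$. On that scale the pair is collinear to
the photon, and collinear factorisation applies with the photon in the role of
a hadron. One quark scatters and the other is a spectator, with interference
suppressed by $m^2/k_T^2$. We will see that this gives $F_>(\xi)W_j$, where
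$W_j$ is a cross section independent of $\xi$.

Finally we use (i) to lower $\lambda$ to zero in dimensional regularisation,
and subtract the collinear poles. This multiplies both contributions by one
finite matrix $\cZ$. At the leading power of $1/\omega$, and at every order
in $a$, we obtain
\begin{equation}
D_j=\sum_{i=q,g}\left[a\,F_<(\xi)\,\delta_{ig}+F_>(\xi)\,W_i\right]\cZ_{ij}.
\label{eq:master}
\end{equation}

\subsection{The mass dependence}

The function $F_<$ is the $\omega=0$ moment of $D_g^{(1)}$. With
$v=\eta-\xi=4/\rho$, Eq.~(\ref{eq:born}) gives
\begin{equation}
F_<=\int_4^\infty dv\left[\frac{\xi\,(L_\beta-3\beta)}{v(v+\xi)}
+\frac{2\xi\,(L_\beta-2\beta)}{(v+\xi)^2}\right].
\label{eq:Flt}
\end{equation}

For the second contribution we need the helicity density of a quark with
momentum fraction $y$ in a transverse photon. Let $R=1+\xi y(1-y)$. The squared
light-front wave function~\cite{LB} of a positive-helicity photon has the
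denominator $(k_T^2+m^2R)^2$. Its numerators are $y^2k_T^2$, $(1-y)^2k_T^2$ and
$m^2$ for quark and antiquark helicities $(+-)$, $(-+)$ and $(++)$. The density
is therefore $\alpha_{\rm em}e_c^2N_c/(2\pi)$ times
\begin{equation}
\phi(y,\xi)=\int dk_T^2\,\frac{(2y-1)k_T^2+m^2}{(k_T^2+m^2R)^2}.
\end{equation}
Its $Q^2$-dependent part is finite,
\begin{equation}
\delta\phi=\phi(y,\xi)-\phi(y,0)=(1-2y)\ln R+\frac1R-1 ,
\end{equation}
and vanishes linearly at $y=0$. We normalise the hard cross section as
$\Delta\hat\sigma_{cj}+\Delta\hat\sigma_{\bar cj}=8\pi^3W_j/(N_c\hat s)$, with
$\hat s=y\nu$. By Eq.~(\ref{eq:norm}), the contribution to $D_j$ is then
$\int_0^1(dy/y)\,\delta\phi\;W_j(y\eta)$. The integral converges at $y=0$, so
$W_j(y\eta)$ may be replaced by $W_j(\eta)$ in the leading logarithm. Hence
\begin{equation}
F_>=\int_0^1\frac{dy}{y}\,\delta\phi(y,\xi).
\label{eq:Fgt}
\end{equation}
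Both integrals are evaluated in App.~\ref{app:int}. In terms of
$b=\sqrt{1+4/\xi}$ and $L=\ln[(b+1)/(b-1)]$,
\begin{equation}
F_<=\tfrac12L^2-bL+2,\qquad F_>=\tfrac12L^2-\left(2b+\frac1b\right)L+4 .
\label{eq:F}
\end{equation}

At lowest order $W_j$ follows from the tree-level cross sections~\cite{BMS}
\begin{equation}
\frac{d\Delta\hat\sigma_{cq}}{d\hat t}=\frac{\pi\as^2}{\hat s^2}\,
\frac{C_F}{N_c}\,\frac{\hat s^2-\hat u^2}{\hat t^2},\qquad
\frac{d\Delta\hat\sigma_{cg}}{d\hat t}=\frac{\pi\as^2}{\hat s^2}\,
(\hat s^2-\hat u^2)\left[\frac1{\hat t^2}-\frac{C_F}{N_c\,\hat s\hat u}\right].
\end{equation}
The regions of small $\hat t$ and small $\hat u$ give
$W_q=2C_Fa^2\ln(\hat s/\lambda^2)$ and
$W_g=(2C_A+C_F)a^2\ln(\hat s/\lambda^2)$.

Let $h$ denote $c+\bar c$, so that $\gamma_{hg}=\gamma_{qg}/N$ and
$\gamma_{hq}=\gamma_{\rm ps}/N$. The tree-level results are then
$W_j=-a^2K_{hj}/\omega^2$. This agrees with (ii) and fixes its normalisation:
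\begin{equation}
W_j=-\omega\gamma_{hj}-a\,\delta_{jg}.
\end{equation}
The last term removes the $\cO(a)$ kernel, which contains no loop with
$k_T\gg m$. Charm is active at these transverse momenta, so $N=n_f+1$ and
\begin{equation}
W_g=\frac{a^2}{\omega^2}(2C_A+C_F)+\frac{a^3}{\omega^4}\chi_{n_f+1},\qquad
W_q=\frac{a^2}{\omega^2}\,2C_F+\frac{a^3}{\omega^4}C_F(6C_A+8C_F).
\label{eq:W}
\end{equation}

\subsection{Conversion to the $\MSb$ scheme}

We need $\cZ$ up to $\cO(a^2)$. To find it we continue the cutoff equation to
$4-2\epsilon$ dimensions, a method used for time-like double logarithms
in~\cite{ABKK}. Every transverse integration acquires a factor
$(k_T^2)^{-\epsilon}$. The running of the coupling and the $\cO(\epsilon)$
terms of the matrix elements bring no extra pole in $\omega$, and are
subleading.

By (ii), the second-order kernel is $\omega^{-1}$ times the Mellin transform of
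the tree-level integral $K\int_{\lambda^2}^{\hat s}dk_T^2/k_T^2$. With
$\tau=\ln(\hat s/\lambda^2)$, the transform of the integral becomes
\begin{equation}
\int_0^\infty d\tau\,e^{-\omega\tau}\,\frac{1-e^{-\epsilon\tau}}{\epsilon}
=\frac1{\omega(\omega+\epsilon)} .
\end{equation}
For $\lambda<m$ the matrices $M$ and $K$ have $N=n_f$. Charm still contributes
through $gg\to c\bar c$, with the weight $-2C_F$ of one flavour in $K_{gg}$.
Its transverse integral starts at $m^2$, and has the transform
$(\lambda^2/m^2)^\omega/\omega^2$. Thus
\begin{equation}
\gamma_{ij}=\frac{a_\lambda M_{ij}}{\omega}
+\frac{a_\lambda^2K_{ij}}{\omega^2(\omega+\epsilon)}
-\frac{2C_Fa^2}{\omega^3}\left(\frac{\lambda^2}{m^2}\right)^{\!\omega}
\delta_{ig}\delta_{jg},\qquad
a_\lambda=a\left(\frac{\lambda^2}{m^2}\right)^{\!-\epsilon}.
\label{eq:gammaeps}
\end{equation}

Consider first the massless terms. The evolution operator from $0$ to $\lambda$
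can be written as $Z\Gamma$. Here $\Gamma$ contains the $\MSb$ poles and evolves
with an $\epsilon$-independent matrix $\bar\gamma$, while
$Z=1+a_\lambda Z_1+a_\lambda^2Z_2+\dots$ is finite. Differentiating with respect
to $\ln\lambda^2$ gives
\begin{equation}
-\epsilon\,a_\lambda\frac{\partial Z}{\partial a_\lambda}=\gamma Z-Z\bar\gamma .
\label{eq:Zeq}
\end{equation}
Finiteness of $Z$ requires $\bar\gamma=aM/\omega+a^2K/\omega^3+\dots$, and then
$Z_1=0$. At second order
\begin{equation}
-2\epsilon Z_2=\frac{K}{\omega^2(\omega+\epsilon)}-\frac{K}{\omega^3},
\qquad\text{so that}\qquad Z_2\big|_{\epsilon=0}=\frac{K}{2\omega^4}.
\label{eq:Z2}
\end{equation}
The charm term in Eq.~(\ref{eq:gammaeps}) has no collinear pole. Its integral
over $\ln\lambda^2$ up to $\lambda=m$ is $-2C_Fa^2/\omega^4$. Adding the two
pieces, we find $\cZ=1+\cO(a^2)$ with
\begin{equation}
\cZ_{gg}=1+\frac{a^2}{\omega^4}\left[4C_A^2-(n_f+2)C_F\right],\qquad
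\cZ_{gq}=\frac{a^2}{\omega^4}\,C_F(2C_A+C_F).
\label{eq:cZ}
\end{equation}

\subsection{Analytical results}

Equations~(\ref{eq:master}), (\ref{eq:F}), (\ref{eq:W}) and~(\ref{eq:cZ})
determine the leading logarithm of $D_j$ up to $\cO(a^3)$. It remains to
subtract the large-$\xi$ limit.

The factorisation above requires $y\nu\gg m^2R$ for the values
$y\gtrsim\min(1,1/\xi)$ that dominate Eq.~(\ref{eq:Fgt}), and $\eta\gg v$ for
the values $v\lesssim\max(4,\xi)$ that dominate Eq.~(\ref{eq:Flt}). For
$\xi\ge1$ both conditions reduce to $z\ll1$, however large $\xi$ is. The limits
$z\to0$ and $\xi\to\infty$ can thus be taken in either order.

At each order in $a$ and large $\eta$, $H_j^\gamma$ is a polynomial in
$\ln\eta=\ln(1/z)+\ell$, so it cancels in $\delta H_j$. The large-$\xi$ limits
of $F_<$ and $F_>$ are $\frac12\ell^2-\ell+2$ and $\frac12\ell^2-3\ell+4$.
Subtracting them leaves
\begin{align}
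f_<&=\tfrac12(L^2-\ell^2)-bL+\ell
&&=-\frac2\xi+\frac{1-\ell}{\xi^2}+\dots,\label{eq:flt}\\
f_>&=\tfrac12(L^2-\ell^2)-\left(2b+\frac1b\right)L+3\ell
&&=-\frac6\xi+\frac{7-5\ell}{\xi^2}+\dots\,.\label{eq:fgt}
\end{align}
For $z\to0$ at any fixed $\xi$, the mass corrections are therefore
\begin{align}
\delta H_g^{(2)}&=(2C_A+C_F)\,f_>\ln\frac1z+\cO(1),\qquad
\delta H_q^{(2)}=2C_F\,f_>\ln\frac1z+\cO(1),\label{eq:res2}\\
\delta H_j^{(3)}&=\frac16\left[u_j\,f_<(\xi)+w_j\,f_>(\xi)\right]\ln^3\frac1z
+\cO(\ln^2z),\label{eq:res3}
\end{align}
with
\begin{equation}
\begin{aligned}
u_g&=4C_A^2-(n_f+2)C_F,\qquad& w_g&=15C_A^2+6C_AC_F-2C_F^2-4(n_f+1)C_F,\\
u_q&=C_F(2C_A+C_F),& w_q&=C_F(6C_A+8C_F).
\end{aligned}
\label{eq:uw}
\end{equation}
For charm, $(u_g,w_g)=(88/3,\,1207/9)$ and $(u_q,w_q)=(88/9,\,344/9)$.

The coefficients of $\ln^5z$ and $\ln^4z$ in $H_j^{(3)}$ thus receive no power
corrections, and Eq.~(\ref{eq:res3}) sums all power corrections to the
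coefficient of $\ln^3z$. A change of $\mu/m$, of the mass scheme, or between
the Larin and M schemes for $\gamma_5$ brings fewer than two poles in $\omega$
per power of $a$. It does not affect the terms shown.

Equation~(\ref{eq:master}) implies that no further function of $\xi$ appears in
the leading logarithm at higher orders. We do not give the coefficients there,
because the existing predictions for the kernel differ at four loops~\cite{BK}.

\subsubsection{Comparison with the exact two-loop result}

The function $H_q^{(2)}$ is known analytically~\cite{BRS}. In the units of that
reference, $(\as/4\pi)^2C_FT_F$, Eqs.~(\ref{eq:fgt}) and~(\ref{eq:res2})
predict the mass correction
\begin{equation}
-16f_>\ln z=\left[\frac{96}{\xi}+\frac{80\ell-112}{\xi^2}+\dots\right]\ln z .
\end{equation}
Equation~(74) of~\cite{BRS} gives the first two power corrections. At $z\to0$
they contain no $\ln^3z$ or $\ln^2z$, and their $\ln z$ terms have precisely
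the three coefficients above.

The leading-power term of the same equation provides a further
test.\footnote{We omit the finite term of Eq.~(73) of~\cite{BRS}. The change
from the Larin to the M scheme redefines the light-quark PDFs, and cannot alter
$H_q$ at its first non-vanishing order.} Evolved to $\mu=m$ and written in
terms of $Y=\ln\eta$, its logarithmic part is
\begin{equation}
-\tfrac{16}{3}Y^3+56\,Y^2+(8\ell^2-48\ell+{\rm const})\,Y .
\end{equation}
The first two coefficients are independent of $\xi$, as Eq.~(\ref{eq:count})
requires. The $\xi$ dependence of the third is the large-$\xi$ limit of $16F_>$.

\subsubsection{Comparison with the three-loop splitting functions}

The off-diagonal entries of $X$ differ from those of the exact $\MSb$
calculation~\cite{MVV}. The difference was attributed there to the choice of
scheme, and a transformation was constructed by matching at large $N_c$ and $N$
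in~\cite{BKL}. Equation~(\ref{eq:Z2}) predicts it with no free parameter. At
third order and $\epsilon=0$, Eq.~(\ref{eq:Zeq}) gives
$\bar X=X+\frac12[M,K]$. The diagonal entries are unchanged, while
\begin{equation}
\bar X_{qg}-X_{qg}=2NC_F(C_A-C_F),\qquad
\bar X_{gq}-X_{gq}=4C_F^2(C_A-C_F).
\label{eq:shift}
\end{equation}
The coefficient of $(\as/4\pi)^3\ln^4z$ in $\Delta P_{gq}$ is then
\begin{equation}
\tfrac13\bar X_{gq}=10C_FC_A^2+\tfrac{16}3C_F^2C_A-\tfrac83C_F^3-\tfrac83NC_F^2,
\end{equation}
which is the result of~\cite{MVV}. This tests both the three-loop input to
$w_g$ and the scheme conversion that determines $u_j$. The sums $u_j+w_j$ are
checked in App.~\ref{app:rg}.

\section{The FONLL scheme at $\cO(\as^3)$}
\label{sec:fonll}

In this section we collect the other exact constraints on $H_j^{(3)}$, and
combine them with Eq.~(\ref{eq:res3}) into a function that can be used in
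Eq.~(\ref{eq:fonll}).

\subsection{The threshold limit}

For $\beta\to0$ the cross section factorises into squared hard amplitudes for
an $S$-wave pair, a potential function and a soft function~\cite{BFS,BCFMS}.
The last two do not depend on the initial helicities. In
$\gamma^*g\to c\bar c$ the pair is a colour octet, in the state ${}^1S_0$ or
${}^3S_1$.

The ${}^3S_1$ octet transforms under charge conjugation like the gluon field.
Its colour-singlet contraction with the gluon is even, and cannot couple to one
photon. Only ${}^1S_0$ is therefore produced, at any order in $\as$. This state
has zero angular momentum, which requires a transverse photon with the same
helicity as the gluon. At leading power in $\beta$ the opposite-helicity and
longitudinal cross sections vanish, and the coefficient functions of $g_1$ and
$F_1$ coincide.

Corrections of relative order $\beta$ are odd in the relative momentum of the
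pair or in a transverse momentum, and integrate to zero~\cite{BCFMS}. This
holds for each helicity configuration separately. At two orders beyond the Born
term, corrections of relative order $\beta^2$ survive only when multiplied by
the Coulomb factor $(\as/\beta)^2$, and then give a constant. Since
$H_g^{(1)}=\beta+\cO(\beta^3)$, we conclude that
\begin{equation}
H_g^{(3)}=\beta\,T(\beta,\xi)+\cO(\beta),
\label{eq:thr}
\end{equation}
where $T$ contains the enhanced terms of the unpolarised case. Explicitly, $T$
is one quarter of the curly bracket in Eq.~(3.18) of~\cite{KLMV} at $L_\mu=0$:
\begin{equation}
T=32C_A^2\ln^4\beta+\left[\left(192\ln2-\tfrac{1616}9\right)C_A^2
+\tfrac{32}9C_An_f\right]\ln^3\beta+\dots
+\frac{\pi^4}{3\beta^2}\left(C_F-\frac{C_A}2\right)^2 .
\end{equation}
Equation~(\ref{eq:thr}) fixes all four logarithms and all Coulomb
singularities. Polarised threshold resummation was previously carried out at
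next-to-leading logarithmic accuracy in~\cite{EM}. The quark channel is
suppressed by a further factor $\beta^2$.

\subsection{First moment and scale dependence}

Two further constraints are standard. There is no gauge-invariant gluon
operator of twist two and spin one, so in the $\MSb$
scheme~\cite{BQ,Buza}
\begin{equation}
\int_0^1dz\,H_g^{(n)}=\int_0^1dz\,H_g^{[0](n)}=0 .
\label{eq:sum}
\end{equation}
Moreover, $dH_j/d\ln\mu^2=-\sum_iH_i\otimes\Delta P_{ij}$ determines the scale
dependence of $H_j^{(3)}$ from the exact lower orders. Only the value at
$\mu=m$ has to be approximated.

\subsection{The matched coefficient functions}

Following the strategy of~\cite{KLMV}, for $\xi\gtrsim1$ and $\rho<1$ we define
\begin{equation}
H_j^{(3),\rm app}=\beta^3\left[H_j^{[0](3)}
+\frac{u_jf_<+w_jf_>}{6}\ln^3\frac1z\right]
+\delta_{jg}\left[\rho\beta\,T-\kappa(\xi)\,z\beta^3\right].
\label{eq:app}
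\end{equation}
The function is zero for $\rho\ge1$, and $\kappa(\xi)$ is chosen so that
Eq.~(\ref{eq:sum}) holds. The asymptotic term is taken in the same scheme as
the PDFs and the coupling. Then
\begin{equation}
H_j^{(3)}-H_j^{(3),\rm app}=
\begin{cases}
\cO(\ln^2z), & z\to0\ \text{at fixed }\xi,\\
\cO(\beta), & \beta\to0\ \text{at fixed }\xi,\\
\cO(\ell^k/\xi)\ \text{for some }k, & \xi\to\infty\ \text{at fixed }z .
\end{cases}
\label{eq:err}
\end{equation}

The first line follows from Eq.~(\ref{eq:res3}), because $\rho=\cO(z)$. The
second follows from Eq.~(\ref{eq:thr}), because
$\rho\beta T=\beta T+\cO(\beta)$ and all other terms are $\cO(\beta^3)$. For
the third, $\rho$, $f_<$ and $f_>$ are $\cO(1/\xi)$, and $T$ grows at most like
a power of $\ell$. It remains to bound $\kappa$. The function $H_g^{[0](3)}$
has zero first moment and only logarithmic singularities in $z$. Its weight in
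Eq.~(\ref{eq:app}) differs from one by at most $\min(1,3\rho/2)$. The first
moment of the terms without $\kappa$ is therefore $\cO(\ell^k/\xi)$, and so is
$\kappa$, since $\int dz\,z\beta^3\to1/2$.

Inserting Eq.~(\ref{eq:app}) into Eq.~(\ref{eq:fonll}), with the exact lower
orders, gives a general-mass prediction for $g_1^c$ at approximate
$\cO(\as^3)$. Dropping its third-order terms returns the FONLL-C result
of~\cite{FONLLpol}. The interpolation between the limits in
Eq.~(\ref{eq:err}) is a choice, and should be varied to estimate the remaining
uncertainty.

The new term is not parametrically small. For $n_f=3$ and large $\xi$,
\begin{equation}
\delta H_g\simeq-\frac{44\,a^2}{\xi}\ln\frac1z
\left[1+\frac{1295}{396}\,a\ln^2\frac1z\right],
\end{equation}
where we keep the leading logarithm at each order. For $\as=0.25$ the two terms
in the bracket are equal near $z=0.06$. Subleading logarithms are known to be
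important in polarised evolution~\cite{BV}, so this comparison indicates the
relevance of the third order and is not a numerical prediction.

\section{Summary}
\label{sec:summary}

We have derived the leading high-energy behaviour of the charm mass corrections
to $g_1^c$, with exact dependence on $Q^2/m^2$. The corrections start two
logarithms below the coefficient functions themselves, and at that accuracy
they involve only the two functions $f_<$ and $f_>$. We determined their
coefficients up to $\cO(\as^3)$. The same derivation reproduces the small-$z$
logarithms of the known two-loop power corrections in the quark channel, and
the scheme dependence of the leading three-loop splitting functions. Combined with the threshold limit,
these results carry the polarised FONLL scheme for $g_1^c$ to approximate
$\cO(\as^3)$.

The $\ln^2z$ and lower terms of $\delta H_j^{(3)}$, the threshold constant, and
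the three-loop mass corrections with the photon coupled to light quarks remain
to be computed. A full N$^3$LO analysis also needs four-loop polarised
evolution. We have not studied the numerical impact on projected collider data.

\appendix

\section{The mass integrals}
\label{app:int}

We start from the identity
\begin{equation}
\ln R=\int_{1/[y(1-y)]}^\infty dv\,\frac{\xi}{v(v+\xi)} .
\end{equation}
At fixed $v$, the variable $y$ lies between $(1-\beta)/2$ and $(1+\beta)/2$,
with $\beta^2=1-4/v$. Exchanging the order of integration gives
\begin{equation}
I_1\equiv\int_0^1dy\,\ln R=\int_4^\infty\frac{\xi\,\beta\,dv}{v(v+\xi)},\qquad
I_2\equiv\int_0^1\frac{dy}y\ln R=\int_4^\infty\frac{\xi\,L_\beta\,dv}{v(v+\xi)} .
\end{equation}
Let a dot denote $\xi\,d/d\xi$. From $\int_0^1dy/R=2L/(\xi b)$ and the symmetry
$y\leftrightarrow1-y$,
\begin{equation}
\dot I_1=1-\frac{b^2-1}{2b}L,\qquad
\dot I_2=\int_0^1\frac{dy}{y}\left(1-\frac1R\right)=\frac Lb .
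\end{equation}
Since $\dot L=1/b$ and $\dot b=-(b^2-1)/(2b)$, and both integrals vanish at
$\xi=0$, we have $I_1=bL-2$ and $I_2=L^2/2$. Equations~(\ref{eq:Flt})
and~(\ref{eq:Fgt}) read
\begin{equation}
F_<=I_2-3I_1+2\dot I_2-4\dot I_1,\qquad F_>=I_2-2I_1-\dot I_2 ,
\end{equation}
which is Eq.~(\ref{eq:F}). The expansions in Eqs.~(\ref{eq:flt})
and~(\ref{eq:fgt}) follow from $L=\ell+2/\xi-3/\xi^2+\dots$ and
$b=1+2/\xi-2/\xi^2+\dots$.

\section{Renormalisation-group check at three loops}
\label{app:rg}

At large $\xi$ both $F_<$ and $F_>$ start with $\ell^2/2$. The coefficient of
$a^3\ell^2/(2\omega^4)$ in $D_j$ must therefore be $u_j+w_j$. Here we recover it
from $\MSb$ quantities alone.

At double-logarithmic accuracy the asymptotic coefficient function is
$[C\,e^{\ell\bar\gamma}A]_{hj}$. The matrices run over $N=n_f+1$ flavours and
the gluon, $C$ contains the massless coefficient functions, and $A$ contains
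the matching conditions at $\mu=m$. Their leading poles up to two
loops~\cite{ZvN,Buza,Bier} can be written as
\begin{equation}
C=1+\frac{aM}{\omega^2}+\frac{a^2}{\omega^4}\left(M^2+\tfrac32K\right),\qquad
A=1+\frac{a^2A_2}{\omega^4},
\end{equation}
where only row $h$ of $C$ is needed, and
\begin{equation}
(A_2)_{hj}=-\tfrac12K_{hj},\qquad (A_2)_{gg}=-C_F,\qquad (A_2)_{gq}=0 .
\end{equation}

Moments in $\eta$ carry an extra factor $\xi^{-\omega}$, so we expand
$[C\,e^{\ell(\bar\gamma-\omega)}A]_{hj}$ in $\ell$. By Eq.~(\ref{eq:count}) the
linear term $[C(\bar\gamma-\omega)A]_{hj}$ vanishes. Using this, the
coefficient of $\ell^2/2$ becomes
\begin{equation}
-\omega\left[C\left(1-\frac{\bar\gamma}{\omega}\right)\bar\gamma A\right]_{hj},
\qquad
C\left(1-\frac{\bar\gamma}{\omega}\right)=1+\frac{a^2K}{2\omega^4}+\dots\,.
\end{equation}
Its $a^3/\omega^4$ term is $-[\bar X+\frac12KM+MA_2]_{hj}$, and involves no
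three-loop coefficient function or matching condition. With $\bar X$
from~\cite{MVV}, the three contributions are
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
 & $j=g$ & $j=q$\\
\midrule
$\bar X_{hj}$ & $-15C_A^2-4C_AC_F+4NC_F$ & $-6C_AC_F-8C_F^2$\\
$\frac12(KM)_{hj}$ & $-4C_A^2-3C_AC_F+\frac32C_F^2+NC_F$ & $-2C_AC_F-2C_F^2$\\
$(MA_2)_{hj}$ & $C_AC_F+\frac12C_F^2+C_F$ & $C_F^2$\\
\bottomrule
\end{tabular}
\end{center}
Minus the sum of each column gives
\begin{equation}
19C_A^2+6C_AC_F-2C_F^2-(5n_f+6)C_F=u_g+w_g,\qquad
8C_AC_F+9C_F^2=u_q+w_q,
\end{equation}
in agreement with Eq.~(\ref{eq:uw}).

\end{document}
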